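\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Chb}{\overline{\mathrm{Ch}}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\B}{\mathrm B}
\newcommand{\Qb}{\overline Q}

\title{Sharp bounds for the failure of Chern classes\\ to generate the cohomology of $p$-groups.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction.}

Let $G$ be a finite group. The Chern classes of its complex representations generate a subring $\Ch(G)$ of $H^{\rm even}(G;\Z)$, and we write $\Chb(G)$ for the sum of the groups $\Cor^G_H\Ch(H)$ over all subgroups $H$. Both consist of universal cycles in the Atiyah--Hirzebruch spectral sequence (AHSS) for $K^*(\B G)$. Let $F^n\subseteq R(G)$ consist of the virtual representations that vanish on the $(2n-1)$-skeleton of $\B G$, and let $\Gamma^n\subseteq F^n$ be the $\gamma$-filtration. Atiyah \cite{At} identified $F^n/F^{n+1}$ with $E_\infty^{2n}$, and conjectured that $F^n=\Gamma^n$, or equivalently that $\Ch(G)$ maps onto $E_\infty$. The first counterexamples, due to Weiss \cite{We} and Thomas \cite{Th}, were not of prime power order. Leary and Yagita \cite{LY} found counterexamples among the $p$-groups of $p$-rank two for $p\geq5$. They also showed that Chern classes do not generate the Brown--Peterson cohomology of these groups, which answered a question of Landweber \cite{La}. Further counterexamples to Atiyah's conjecture, including $2$-groups, appear in \cite{To2}, \cite{Ya} and \cite{Zi}.

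The classes exhibited in \cite{LY} are detected on a subgroup of order $p$, and they lie in $\Chb(G)$. Classes outside $\Chb(G)$ are harder to find. Green and Minh \cite{GM} found some in the ordinary cohomology of extraspecial groups, and Totaro's $p$-groups with distinct geometric and topological filtrations \cite[Chapter 15]{To2} give some in $E_\infty$. Totaro had earlier suggested that transferred Chern classes might generate the Chow ring of $\B G$ for every finite group \cite{To1}. Following work of Schuster and Yagita on Brown--Peterson cohomology \cite{SY}, Guillot \cite{Gu} disproved this for the extraspecial group $2^{1+6}_+$. Ziegler \cite{Zi} records that group as the only known counterexample.

We determine how large these failures can be. Fix a prime $p$, with valuation $\nu$, and let $G$ be a finite $p$-group. For $n\geq1$ let $Q^n_K(G)$, $Q^n_{CH}(G)$ and $Q^n_{BP}(G)$ be the quotients of $E_\infty^{2n}$, $CH^n(\B G)$ and $BP^{2n}(\B G)$ by the polynomials in Chern classes of representations. In the last case we also factor out the multiples of $v_1,v_2,\ldots$, and we close the subgroup in the skeletal topology. Define $\Qb^n_K$, $\Qb^n_{CH}$ and $\Qb^n_{BP}$ in the same way, but factor out the transfers of such polynomials from all subgroups. For classical reasons all six groups are annihilated by $(n-1)!$, and hence by $p^{e(n)}$, where
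$$e(n)=\nu\bigl((n-1)!\bigr).$$

We show that for every $p$ and every $n$ this bound is attained by $p$-groups for $Q^n_K$, $Q^n_{BP}$ and $Q^n_{CH}$, and even for $\Qb^n_K$ (Corollaries 5 and 8). Thus transfers do nothing to improve the bound in Atiyah's problem. For the filtrations themselves there is no bound at all: an element of $F^n$ may have arbitrarily large order modulo $\Gamma^3$, however large $n$ is (Corollary 6).

For $\Qb^n_{BP}$ and $\Qb^n_{CH}$ we obtain non-zero examples for all $p$ and all $n>p$. Here we attain $p^{e(n)}$ except when $n\equiv a \pmod {p^{a+1}}$ for some $a$ with $1\le a<n$. In those degrees our lower bound is within a factor $n$ of $p^{e(n)}$, and we have not found the exact value. We also show that, for each odd $p$, transferred Chern classes do not generate the Chow ring of the extraspecial group $p^{1+4}_+$ (Corollary 9).

As in \cite{LY}, we bound the Chern ring by restricting it to a small subgroup, although the ranks of our groups grow with $n$. The device of enlarging a central subgroup to a torus is due to Huebschmann and Kropholler, and was developed by Leary \cite{Le}. Our algebraic cycles come from products of projective spaces, which Karpenko \cite{Ka} used to study Severi--Brauer varieties of decomposable algebras.

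\section*{Two general lemmas.}

The first lemma is essentially known; we recall the argument.

\begin{lemma}
For any finite $p$-group $G$, the groups $Q^n_K(G)$, $Q^n_{CH}(G)$ and $Q^n_{BP}(G)$ are annihilated by $p^{e(n)}$.
\end{lemma}

\begin{proof}
They are $\Z_{(p)}$-modules, so it suffices to show that $(n-1)!$ annihilates them. By Bott's theorem, $c_n$ sends a generator of $\widetilde K^0(S^{2n})$ to $\pm(n-1)!$ times a generator of $H^{2n}(S^{2n};\Z)$. Given $x\in F^n$, trivialise it on the $(2n-1)$-skeleton and apply this to each $2n$-cell. We find that $c_n(x)=\pm(n-1)!\,\bar x$, where $\bar x$ is a universal cycle representing $x$. This deals with $Q^n_K$.

For a subvariety $Z$ of codimension $n$ in a smooth quasi-projective variety we have $c_n(\mathcal O_Z)=\pm(n-1)!\,[Z]$ \cite[\S15.3]{Fu}. Representations generate $K_0$ of the varieties approximating $\B G$ \cite[\S3]{To1}, and the claim for $Q^n_{CH}$ follows.

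Let $W$ be the space representing $BP^{2n}$, with universal class $w$. It is $(2n-1)$-connected, and $H^*(W;\Z_{(p)})$ is torsion-free and concentrated in even degrees \cite{Wi}. So the kernel of $BP^*(W)\to H^*(W;\Z_{(p)})$ is the closure of the ideal $(v_1,v_2,\ldots)$. The orientation $BP\to K_{(p)}$ gives a map $W\to \B U_{(p)}$ which is an isomorphism on $\pi_{2n}$. By Bott's theorem the pullback of the Brown--Peterson class $c_n$ differs from $\pm(n-1)!\,w$ by an element of this kernel. Now pull back along any map $\B G\to W$. The composite to $\B U_{(p)}$ agrees on each skeleton with a virtual representation, by Atiyah's completion theorem \cite{At}, and the claim for $Q^n_{BP}$ follows.
\end{proof}

\begin{lemma}
Let $C$ be a central subgroup of a finite group $G$. The restriction to $C$ of the degree $2n$ part of $\Chb(G)$ is spanned by classes
\begin{equation}\label{gen}
h\prod_{a=1}^{l}\binom{d_a}{j_a}c_1(\lambda_a)^{j_a},\qquad j_a\geq1,\quad j_1+\cdots+j_l=n.
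\end{equation}
Here $h$ is the index of a subgroup $H$ containing $C$, and $d_a$ is the dimension of an irreducible representation $W_a$ of $H$ on which $C$ acts through the character $\lambda_a$. For $\Ch(G)$ we need only $H=G$.
\end{lemma}

\begin{proof}
The ring $\Ch(H)$ is spanned by monomials in the Chern classes of irreducible representations. Since $C$ is central, each irreducible representation of $H$ extends to $HC$. The projection formula then gives $\Cor^{HC}_H\Ch(H)\subseteq\Ch(HC)$, so we may assume that $H\supseteq C$. In this case the double coset formula shows that corestriction to $G$, followed by restriction to $C$, is $h$ times restriction from $H$ to $C$. Finally, the total Chern class of $W_a$ restricts to $(1+c_1(\lambda_a))^{d_a}$.
\end{proof}

\section*{The examples.}

Let $n\geq2$, put $r=2n$, and let $N\leq M$ be powers of $p$. Let $\Lambda$ be the additive group of symmetric $r\times r$ integer matrices, and put $T=\mathrm{Hom}(\Lambda,S^1)$. We define a compact Lie group $\widetilde G$ to be the set of triples $(\alpha,\beta,t)$ with $\alpha,\beta\in(\Z/N)^r$ and $t\in T$, with the product
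$$(\alpha,\beta,t)(\alpha',\beta',t')=(\alpha+\alpha',\beta+\beta',tt'\tau),\qquad
\tau(q)=\exp(2\pi i\,\alpha^{\rm T}q\beta'/N).$$
Let $C$ consist of the $t\in T$ with $t^M=1$. The triples with $t\in C$ form a finite $p$-group $G=G(n,N,M)$, in which $C$ is central.

A representation of a subgroup containing $C$ has \emph{weight} $q\in\Lambda$ if each $t\in C$ acts as the scalar $t(q)$. The weight is determined modulo $M\Lambda$. Let $\iota(q)$ be the order of the image of $q$ acting on $(\Z/N)^r$. The commutator pairing on $G/C$ given by the weight $q$ has radical of index $\iota(q)^2$, so an irreducible representation of $G$ of weight $q$ has dimension $\iota(q)$. By inducing up to $G$, we see that if $H\supseteq C$ has index $h$ and has a representation of weight $q$ and dimension $d$, then
\begin{equation}\label{ind}
\iota(q)\mid hd.
\end{equation}
Write $|q|$ for the largest power of $p$ dividing $q$, with $|0|=0$. The Smith normal form of $q$ shows that
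\begin{equation}\label{smith}
N\mid \iota(q)|q|,\qquad N^2\mid\iota(q)\Delta\quad\hbox{for each $2\times2$ minor $\Delta$ of $q$}.
\end{equation}

For $I\subseteq\{1,\ldots,r\}$ let $P_I$ be the projection onto the coordinates in $I$. Define an endomorphism of $\widetilde G$ by
$$\pi_I(\alpha,\beta,t)=\bigl(P_I\alpha,\ P_I\beta,\ q\mapsto t(P_IqP_I)\bigr),$$
so that $\pi_I\pi_{I'}=\pi_{I\cap I'}$. Let $J$ be the matrix with every entry equal to $1$. Choose an irreducible representation $V$ of $\widetilde G$ on which $t$ acts as $t(J)$; it has dimension $\iota(J)=N$. The virtual representation that we shall study is
$$x=\sum_I(-1)^{|I|}\,\pi_I^*V\in R(G).$$
The term $\pi_I^*V$ has dimension $N$ and weight $J_I=P_IJP_I$.

\begin{lemma}
The element $x$ lies in $F^n$.
\end{lemma}

\begin{proof}
As $r$ is even, the operator $E=\sum_I(-1)^{|I|}\pi_I^*$ is the product of the $r$ commuting idempotents $1-\pi_I^*$ with $|I|=r-1$. It is therefore idempotent on any cohomology theory of $\B\widetilde G$. An idempotent which vanishes on the quotients of a finite filtration is zero, and we shall use this twice.

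The Serre spectral sequence of $\B T\to \B\widetilde G\to \B A$, where $A=\widetilde G/T$, has
$$E_2^{i,2j}=H^i(A;\Z)\otimes \mathrm{Sym}^j\Lambda,$$
and its odd rows vanish. The group $A$ is a product of $r$ copies of $(\Z/N)^2$. So $H^*(A;\Z)$ is the direct sum, over sets $U$ of indices, of the reduced cohomology of the corresponding smash products, and the summand for $U$ vanishes below degree $|U|$. Each element of the standard basis of $\Lambda$ involves at most two indices. It follows that $E_2^{i,2j}$ is a direct sum of pieces, each labelled by a set $U$ of at most $i+2j$ indices, on which $\pi_I^*$ is the identity if $U\subseteq I$ and is zero otherwise. The operator $E$ kills such a piece unless $|U|=r$.

Hence $E$ vanishes on $H^k(\B\widetilde G;\Z)$ for $k<2n$. By the AHSS it vanishes on the quotient of $K^0(\B\widetilde G)$ by the classes trivial on the $(2n-1)$-skeleton. So $EV$ is trivial on that skeleton, and so is its restriction $x$.
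\end{proof}

Let $\bar x\in H^{2n}(G;\Z)$ be a universal cycle representing $x$. To detect it, define a homomorphism $(\mu_M)^n\to C$ by
$$(z_1,\ldots,z_n)\longmapsto\Bigl(q\mapsto\prod_{i=1}^n z_i^{\,q_{2i-1,2i}}\Bigr).$$
Let $X\subset \B(\mu_M)^n$ be the product of $n$ copies of the $2$-skeleton $S^1\cup_Me^2$ of $\B\mu_M$. Let $L_i$ be the standard line bundle on the $i$th factor, and put $\xi_i=c_1(L_i)$. Then $\xi_i^2=0$, and $H^{2n}(X;\Z)$ is cyclic of order $M$, generated by $\xi_1\cdots\xi_n$. Pulling back to $X$ thus defines a homomorphism
$$\Phi:H^{2n}(G;\Z)\to\Z/M.$$

\begin{lemma}
Suppose that $e=e(n)\geq1$, and take $N=p^{3e}$ and $M=p^{4e}$. Then $\Phi(\bar x)=N$, while $\Phi$ vanishes on the boundaries in the AHSS and on the degree $2n$ part of $\Chb(G)$.
\end{lemma}

\begin{proof}
Since $M$ is odd or divisible by $4$, the smash product of two mod $M$ Moore spectra is a wedge of two shifted Moore spectra. So $X$ is stably a wedge of such spectra, and its AHSS collapses. Therefore $\Phi$ kills the boundaries. On $X$, the bundle $\pi_I^*V$ is $N$ times the tensor product of those $L_i$ for which $\{2i-1,2i\}\subseteq I$. Hence $x$ pulls back to $N\prod_i(L_i-1)$, and $\Phi(\bar x)=N$.

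Now take a class \eqref{gen}, and choose a non-zero weight $q_a\in\Lambda$ for each $W_a$. The image of the class in $\Z/M$ is
\begin{equation}\label{val}
h\prod_a j_a!\binom{d_a}{j_a}\cdot\Psi,\qquad
\Psi=\sum_{(B_1,\ldots,B_l)}\ \prod_a\prod_{i\in B_a}(q_a)_{2i-1,2i},
\end{equation}
where the sum is over the ordered partitions of $\{1,\ldots,n\}$ with $|B_a|=j_a$. The coefficient of $\Psi$ is divisible by $hd_1\cdots d_l$. We must show that \eqref{val} is divisible by $M=Np^e$.

Number the representations so that $|q_1|=p^b$ is least. By \eqref{ind} and \eqref{smith}, $N$ divides $hd_1p^b$. Also $p^{bn}$ divides $\Psi$. If $b\geq1$ we are done, because $b(n-1)\geq e$. So assume that $b=0$, in which case $N\mid hd_1$. We are also done if $Np^e\mid hd_1d_a$ for some $a\neq1$, so assume that there is no such $a$.

We claim that for each $a$ there is an integer $k_a$ with
\begin{equation}\label{prop}
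q_a\equiv k_aq_1\pmod{p^e}.
\end{equation}
Take $k_1=1$, and let $a\neq1$. Applying \eqref{ind} to $W_1$, $W_a$ and $W_1\otimes W_a$, we see that $\iota(q_1)$, $\iota(q_a)$ and $\iota(q_1+q_a)$ divide $hd_1d_a$. Being powers of $p$, they divide $Np^e$. By \eqref{smith}, all the $2\times2$ minors of $q_1$, $q_a$ and $q_1+q_a$ are divisible by $N/p^e=p^{2e}$.

Work modulo $p^{2e}$. The symmetric matrix $q_1$ has a unit entry and vanishing $2\times 2$ minors, so it has a unit on the diagonal. After a change of basis $q\mapsto g^{\rm T}qg$, we may assume that its only non-zero entry is a unit $\epsilon$ in position $(1,1)$. Write $q_a=(m_{ij})$, and for $i,j\geq2$ take the minors on rows $1,i$ and columns $1,j$. Those of $q_1+q_a$ and $q_a$ differ by $\epsilon m_{ij}$, so $m_{ij}=0$. The minor of $q_a$ with $i=j$ now gives $m_{1i}^2=0$, so $p^e\mid m_{1i}$. This proves \eqref{prop}.

Put $\varphi=\prod_i(q_1)_{2i-1,2i}$. By \eqref{prop},
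$$\Psi\equiv\frac{n!}{j_1!\cdots j_l!}\,\varphi\prod_ak_a^{j_a}\pmod{p^e}.$$
The coefficient of $\Psi$ in \eqref{val} is divisible by $N$. So we are done if $p^e$ divides some $k_a$, and in any case \eqref{val} is congruent modulo $Np^e$ to
$$n!\,\varphi\,y,\qquad\hbox{where}\quad y=h\prod_a\binom{d_a}{j_a}k_a^{j_a}.$$
If no $k_a$ is divisible by $p^e$, then $|q_a|=p^{\nu(k_a)}$, and so $N\mid hd_ak_a$ by \eqref{ind} and \eqref{smith}. The identity $j\binom dj=d\binom{d-1}{j-1}$ shows that $N\mid j_ay$ for each $a$. Summing over $a$ gives $N\mid ny$. Hence $n!\,\varphi\,y$ is divisible by $(n-1)!\,N$, as required.
\end{proof}

\begin{corollary}
For every prime $p$ and every $n\geq1$, the least positive integer annihilating $\Qb^n_K(G)$ for all finite $p$-groups $G$ is $p^{e(n)}$. The same holds for $Q^n_K(G)$.
\end{corollary}

\begin{proof}
The upper bound is Lemma 1, and there is nothing more to prove if $e(n)=0$. Otherwise Lemma 4 gives a homomorphism $\Qb^n_K(G)\to\Z/M$ sending $\bar x$ to $N$, which has order $p^{e(n)}$.
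\end{proof}

The bound for $Q^n_K$ says that $p^{e(n)}F^n\subseteq\Gamma^n+F^{n+1}$. The same element $x$ shows that nothing of this kind survives if we omit $F^{n+1}$. Recall that $F^2=\Gamma^2$ for every finite group, both being the kernel of the determinant on $\Gamma^1$.

\begin{corollary}
For every $n\geq2$ and all powers $N\leq M$ of $p$, the element $x\in F^n$ of $R(G(n,N,M))$ has order divisible by $N$ modulo $\Gamma^3$.
\end{corollary}

\begin{proof}
Put $\sigma(q)=q_{11}^2$ if $q\neq0$ and $q/|q|$ is congruent modulo $p$ to a multiple of $J$, and put $\sigma(q)=0$ otherwise. Then $\sigma(kq)=k^2\sigma(q)$ for all integers $k$, and $|q|^2$ divides $\sigma(q)$. Also
\begin{equation}\label{def}
|q||q'|\ \hbox{ divides }\ \sigma(q+q')-\sigma(q)-\sigma(q').
\end{equation}
This is clear if $|q|=|q'|$ or if one of the matrices is zero. If $0<|q|<|q'|$, then $\sigma(q+q')-\sigma(q)$ is either $0$ or $2q_{11}q'_{11}+q_{11}'^{\,2}$, and \eqref{def} again follows.

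For a representation $W$ of $G$ of weight $q$ and dimension $d$, we have $N\mid d|q|$, and we put
$$\Theta(W)=d\,\sigma(q)/N\in\Z/N.$$
By \eqref{def} this depends only on $q$ modulo $M\Lambda$. It therefore defines a homomorphism $\Theta:R(G)\to\Z/N$. We have $\sigma(J)=1$ and $\sigma(J_I)=0$ for each proper subset $I$, so $\Theta(x)=1$.

It remains to show that $\Theta(\Gamma^3)=0$. The operations $\gamma^i$ are additive on $\Gamma^1$ modulo products. So $\Gamma^3$ lies in the span of the elements $(W-d)(W'-d')$ and $\gamma^i(W-d)$, where $i\geq3$ and $W$, $W'$ are irreducible of dimensions $d$, $d'$. On the first of these $\Theta$ takes the value
$$dd'\bigl(\sigma(q+q')-\sigma(q)-\sigma(q')\bigr)/N,$$
which is divisible by $N$, by \eqref{def}. For the second we have $\gamma^i(W-d)=\sum_k(-1)^{i-k}\binom{d-k}{i-k}\lambda^kW$, and $\lambda^kW$ has weight $kq$. Hence
\[\Theta(\gamma^i(W-d))=\binom di\frac{\sigma(q)}N\sum_k(-1)^{i-k}\binom ikk^2=0.\qedhere\]
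\end{proof}

\section*{Brown--Peterson cohomology and Chow rings.}

We do not know whether $\bar x$ lifts to Brown--Peterson cohomology, so we turn to a second family of groups, for which an algebraic cycle is available. Let $1\le s\leq n$, let $N_1,\ldots,N_s$ be powers of $p$ with product $N$, and let $M$ be a power of $p$ divisible by each $N_i$. Let $V_i$ be the space of complex functions on $\Z/N_i$. Define
$$S=S(N_1,\ldots,N_s;M)\subset GL(V_1\otimes\cdots\otimes V_s)$$
to be the finite $p$-group generated by the scalars $C=\mu_M$ and, on each factor $V_i$, the translations and the multiplications by characters. It is a central product of Heisenberg groups, with $S/C\cong\prod_i(\Z/N_i)^2$. The commutator pairing shows that an irreducible representation on which $z\in C$ acts as $z^k$ has dimension
\begin{equation}\label{dim}
\prod_{i=1}^s N_i/\gcd(N_i,k).
\end{equation}

The group $S$ acts on the variety $Z=\mathbb P(V_1)\times\cdots\times\mathbb P(V_s)$, of dimension $D=\sum_i(N_i-1)$, and on the tensor product $L$ of the tautological line bundles. Pushing forward from $Z$ to a point, we define
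$$u=\int_Zc_1(L)^{D+n}.$$
This formula gives classes in $CH^n(\B S)$ and in $BP^{2n}(\B S)$, with the same image in $H^{2n}(S;\Z)$. Let $\xi$ be the first Chern class of the standard character of $C$, so that $H^{2n}(C;\Z)$ is cyclic of order $M$, generated by $\xi^n$. Finally put
$$m(n)=\max_{1\leq j\leq n}\bigl(\nu(j)-(n-j)\bigr).$$

\begin{lemma}
The image of $u$ in $H^{2n}(C;\Z)$ is
$$\pm\frac{(D+n)!}{n!\,(N_1-1)!\cdots(N_s-1)!}\ \xi^n.$$
Every element of $\Chb(S)$ of degree $2n$ restricts to $c\,\xi^n$ for some integer $c$ with $\nu(c)\geq\nu(N)-m(n)$.
\end{lemma}

\begin{proof}
The group $C$ acts trivially on $Z$, and over $C$ we have $c_1(L)=\xi-\omega$, where $\omega$ is the sum of the $s$ hyperplane classes. The first statement follows from the binomial theorem, since $\int_Z\omega^D=D!/\prod_i(N_i-1)!$.

For the second, consider a class \eqref{gen}, and choose positive integers $k_a$ with $\lambda_a(z)=z^{k_a}$. The coefficient of $\xi^n$ is $y\prod_ak_a^{j_a}$, where $y=h\prod_a\binom{d_a}{j_a}$. Let $b$ be the least of the numbers $\nu(k_a)$, and let $j$ be the sum of the $j_a$ over those $a$ with $\nu(k_a)=b$. For each such $a$, inducing $W_a$ to $S$ and using \eqref{dim} gives
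$$\nu(j_ay)\geq\nu(hd_a)\geq\nu(N)-bs\geq\nu(N)-bn.$$
By summing, we get $\nu(jy)\geq\nu(N)-bn$. On the other hand $\nu(\prod_ak_a^{j_a})\geq bn+(n-j)$. So the coefficient has valuation at least $\nu(N)-\nu(j)+(n-j)$.
\end{proof}

\begin{corollary}
For every prime $p$ and every $n\geq1$ there is a finite $p$-group $S$ for which $Q^n_{BP}(S)$ and $Q^n_{CH}(S)$ have exponent exactly $p^{e(n)}$, while $\Qb^n_{BP}(S)$ and $\Qb^n_{CH}(S)$ have exponent at least $p^{\nu(n!)-m(n)}$.
\end{corollary}

\begin{proof}
Let $\rho>1$ be a power of $p$ with $\nu(\rho)\geq\nu(n!)$. Take $s=n$, $N_i=\rho^i$ and $M=N$. Then $D+n=\sum_iN_i$, and the coefficient in Lemma 7 is
$$\pm\frac{(N_1+\cdots+N_n)!}{N_1!\cdots N_n!}\cdot\frac N{n!}.$$
The multinomial coefficient is prime to $p$, because the $N_i$ are distinct powers of $p$. So the image of $u$ in $H^{2n}(C;\Z)\cong\Z/N$ has order $p^{\nu(n!)}$. The maps to ordinary cohomology preserve Chern classes and transfers, and the map from $BP$ is continuous and kills the multiples of each $v_i$. Lemma 7 therefore gives the bounds for $\Qb^n_{BP}$ and $\Qb^n_{CH}$.

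For the other two groups it suffices, by Lemma 1, to show that the coefficient
$$c=\prod_a\binom{d_a}{j_a}k_a^{j_a}$$
of a class \eqref{gen} with $H=S$ has valuation at least $\nu(N)-\nu(n)$. By \eqref{dim}, the number $d_ak_a^{j_a}$ is divisible by the product of the $j_a$ largest of the $N_i$. Hence so is $j_a\binom{d_a}{j_a}k_a^{j_a}$. If $l=1$, this says that $N\mid nc$. If $l\geq2$, the product of these lower bounds is a multiple of $N\rho$, so $N\rho$ divides $j_1\cdots j_l\,c$. Since $j_1\cdots j_l$ divides $n!$, we get $N\mid c$.
\end{proof}

\noindent{\bf Remarks.} The last bound in Corollary 8 equals the upper bound $p^{e(n)}$ whenever $m(n)=\nu(n)$. This equality can fail only if $p^{a+1}$ divides $n-a$ for some $a$ with $1\leq a<n$. In particular it holds for $n\leq p^2$ and for all powers of $p$. In general $p^{m(n)}\leq n$, so the two bounds differ by a factor of at most $n$.

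If $n>p$ then $\nu(n!)>m(n)$. Indeed, the term $j=n$ in the definition of $m(n)$ is $\nu(n!)-e(n)$, and each other term is less than $\nu(j)\le\nu(n!)$. Hence, for any of the three theories, transferred Chern classes generate in degree $2n$ for all finite $p$-groups if and only if $n\leq p$.

\medskip
For odd primes there is a small example in the first possible degree.

\begin{corollary}
For each odd prime $p$, the group $CH^{p+1}(\B p^{1+4}_+)$ is not spanned by transfers of polynomials in Chern classes.
\end{corollary}

\begin{proof}
Put $n=p+1$, so that $m(n)=0$, and first let $S=S(p,p;p^2)$. The coefficient in Lemma 7 is
$$\pm\frac{(3p-1)!}{(p+1)!\,(p-1)!^2},$$
which has valuation $1$, whereas $\nu(N)=2$. So $u$ is non-zero in $\Qb^n_{CH}(S)$.

The group $p^{1+4}_+$ is $S_0=S(p,p;p)$. Let $\widetilde S=\mathbb C^\times S_0$, an algebraic group which contains $S$ and on which $u$ is defined. Then $S_0$ is the kernel of the character $\chi$ of $\widetilde S$ given by $\chi(zg)=z^p$ for $z\in\mathbb C^\times$ and $g\in S_0$. The localisation sequence gives
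$$CH^*(\B S_0)=CH^*(\B\widetilde S)/(c_1(\chi)).$$
As in Lemma 2, to span the transferred classes for $S_0$ we need only the subgroups $H$ containing its centre. Representations of such an $H$ extend to $\mathbb C^\times H$. Transfer from $\mathbb C^\times H$ to $\widetilde S$ commutes with restriction to $S_0$ and to $S$, since in each case there is one double coset.

Suppose that $u$ vanishes in $\Qb^n_{CH}(S_0)$. Then on $\widetilde S$, and hence on $S$, the class $u$ is a sum of transferred classes and a class $c_1(\chi)w$ with $w$ of codimension $p$. But $e(p)=0$, so on $S$ the class $w$ is a polynomial in Chern classes, by Lemma 1. Thus $u$ vanishes in $\Qb^n_{CH}(S)$, a contradiction.
\end{proof}

\renewcommand{\refname}{\normalsize\rm REFERENCES}
\end{document}
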